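\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.15cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ev{\mathcal E}
\def\ov{\mathcal O}
\def\cD{\mathcal D}
\def\s{\sigma}
\def\G{\Gamma}
\def\trel{t_{\rm rel}}
\def\Var{{\rm Var}}

\begin{document}

\title{Polynomial delay with fixed back-off rates\\ in random-access grid networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When all nodes of an $L\times L$ toric grid use the same back-off rate, the mean delay of the CSMA protocol at load $\rho$ is known to grow at least as fast as $(\frac1{1-\rho})^L$. We show that this behavior is caused by the equality of the rates. With rates that depend on the position of the node, but are fixed and ignore the queues, every node has mean delay at most $240\,L^8(\frac1{1-\rho})^4$. The exponent $4$ is optimal among all fixed rates, and in dimension $d$ the optimal exponent is $2d$, whatever the size of the grid.

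More generally, we characterize the optimal exponent of every connected bipartite network with uniform load. For $N$ nodes and bounded degree it is $O(\log N)$, even on expanders, and this order is attained by trees. The logarithmic bound extends to arbitrary load vectors.

The rates are read off from a spanning tree, chosen so that a long interface can cross the network while cutting only a few tree edges at a time. This keeps both dominant activity states and removes the bottleneck between them. The delay bounds follow from canonical paths and a renewal argument.
\end{abstract}

\noindent\textbf{Keywords:} wireless random-access networks; grid topologies; optimal back-off rates; delay scaling; communication height; mixing times.

\section{Introduction}

In the Carrier-Sense Multiple-Access (CSMA) protocol, a node waits for a random back-off time and then transmits, provided that no interfering node is active. In the standard model~\cite{BKMS87}, the set of active nodes evolves as a reversible hard-core dynamics on a conflict graph. This simple mechanism loses nothing in throughput: every load vector in the interior of the capacity region is supported by suitable fixed back-off rates~\cite{JW10}.

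Its delay performance is much less clear. Good upper bounds for fixed rates are available at low load, where the activity process mixes rapidly~\cite{JLNSW12,SA11}. At high load the known results are negative. Shah {\em et al.}~\cite{STT11} gave a complexity-theoretic obstruction for general topologies, and Bouman {\em et al.}~\cite{BBvL13} derived lower bounds for partite graphs. The closest work is that of Zocca, Borst, van Leeuwaarden and Nardi~\cite{ZBvLN13}. They proved that on an $L\times L$ toric grid with identical nodes and load $\rho$, the mean delay is at least of order $(1-\rho)^{-L}$. The network must alternate between two checkerboard states, and every transition between them passes through an interface whose length is of order $L$.

The remedies proposed so far change the protocol. They make the rates depend on the queues~\cite{SS12,GBW13}, periodically freeze or reset nodes~\cite{SS10,LM11}, or interleave several copies of the activity process~\cite{KLE16}. This leaves a basic question: {\em what is the best delay that the unmodified protocol can achieve?} We are not aware of any earlier bound for fixed rates on the grid, at loads close to one, that is subexponential in $L$.

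We determine the optimal heavy-traffic order of the delay for every connected bipartite network with uniform load. On the $L\times L$ toric grid it is $(1-\rho)^{-4}$ for every even $L\ge4$, and it is attained with a prefactor polynomial in $L$. On any bipartite network with $N$ nodes and bounded degree, the optimal exponent is $O(\log N)$ and the delay is at most quasi-polynomial in $N$. The intuitive explanation has three parts:
(i) stability forces both dominant states to have probability close to $1/2$, but this leaves much freedom in the rates;
(ii) this freedom can be used to charge an interface only for the edges that it cuts in one spanning tree;
(iii) the tree can be chosen so that an interface sweeps through the whole network while cutting few of its edges at any time.

Section~\ref{mode} describes the model. Section~\ref{overview} states the results on delays, communication heights and mixing times, and proves the mixing bound. Section~\ref{sec:delay} relates the optimal delay to the communication height, and Section~\ref{sec:ch} constructs the spanning trees. Section~\ref{sec:final} assembles the delay bounds, and Section~\ref{concl} lists some open problems.

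\section{Model description}\label{mode}

We use the model of~\cite{ZBvLN13}, without the assumption that all nodes have the same back-off parameters.

\subsection{Network dynamics}

Let $G=(V,E)$ be a conflict graph with $N$ nodes and maximum degree $\Delta$, and let $\Omega$ be the collection of its independent sets. Packets arrive at node $i$ according to a Poisson process of rate $\lambda_i$. Transmission times are exponential, and we take their mean as the unit of time.

An inactive node $i$ with no active neighbor starts a transmission at rate $\nu_i>0$. After a transmission it becomes inactive with probability $p_i\in(0,1]$, and otherwise starts another one at once. At each start the node takes a packet from its queue, or sends a dummy packet if the queue is empty. We refer to any choice of the constants $(\nu_i,p_i)_{i\in V}$ as {\em fixed rates}.

Let $X_i(t)$ indicate whether node $i$ is active, and let $Q_i(t)$ be its number of waiting packets. We identify $X(t)$ with the set of active nodes. The activity process $X$ is a reversible Markov process on $\Omega$, with stationary distribution~\cite{BKMS87}
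\[
\pi(I)=Z^{-1}\prod_{i\in I}\s_i,\qquad \s_i=\nu_i/p_i .
\]
Its Dirichlet form and relaxation time are
\[
\cD(f)=\sum_{J\in\Omega}\sum_{z\in J}\pi(J)\,p_z\big(f(J)-f(J\setminus\{z\})\big)^2,
\qquad \trel=\sup_{f\text{ nonconstant}}\frac{\Var_\pi f}{\cD(f)} .
\]
Write $\E W_i$ for the long-term average delay (waiting plus transmission time) at node $i$. By Little's law, in stationarity,
\begin{equation}\label{eq:little}
\E Q_i\le\lambda_i\,\E W_i\le\E(Q_i+X_i).
\end{equation}

\subsection{Bipartite networks}

Throughout, $G$ is connected and bipartite, with $N\ge3$. Its two classes are the set $\ev$ of {\em even} nodes and the set $\ov$ of {\em odd} nodes, which we also call the {\em dominant activity states}. The main example is the toric grid $\Z_L^d$ with $L\ge4$ even, in which the parity of a node is that of the sum of its coordinates.

Except in Theorem~\ref{thm:loads}, the load is uniform: $\lambda_i=\rho/2$ for all $i$. Two neighbors are never active together, so $\rho<1$ is necessary for stability. We assume that $\frac12\le\rho<1$.

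An edge is {\em covered} by $I\in\Omega$ if one of its ends is in $I$, and {\em uncovered} otherwise. We will repeatedly use the following fact. If $T$ is a spanning tree of $G$, then
\begin{equation}\label{eq:det}
\text{$I$ is determined by its uncovered edges in $T$ and the state of any one given node.}
\end{equation}
Indeed, the ends of a covered edge are in opposite states and those of an uncovered edge are both inactive. In particular, only $\ev$ and $\ov$ cover all of $T$, and any other $I$ is determined by its uncovered tree edges alone.

\subsection{Stability conditions}

Let $\theta_i$ be the stationary probability that node $i$ is active. The pair $(X,Q_i)$ is a quasi-birth-and-death process with finitely many phases. It is positive recurrent if and only if $\theta_i>\lambda_i$, and in that case $Q_i$ has geometric tails~\cite{Neuts81}. The next proposition shows that in heavy traffic no choice of rates can avoid the two dominant states.

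\begin{proposition}\label{prop:stable}
Let $\eta=N(1-\rho)$. If all queues are stable, then
\[
\pi(\Omega\setminus\{\ev,\ov\})\le\eta,\qquad |\pi(\ev)-\tfrac12|\le2\eta,\qquad |\pi(\ov)-\tfrac12|\le2\eta .
\]
\end{proposition}

\begin{proof}
An edge $uv$ is uncovered with probability $1-\theta_u-\theta_v\le1-\rho$. A union bound over a spanning tree gives the first claim. For an even node $u$ we obtain $\pi(\ev)\ge\theta_u-\eta\ge\frac12-2\eta$, and likewise for $\pi(\ov)$. The upper bounds follow from $\pi(\ev)+\pi(\ov)\le1$.
\end{proof}

\section{Main results}\label{overview}

Subsection~\ref{sub1} contains the delay bounds. Subsection~\ref{sub2} identifies the quantity that governs them, and Subsection~\ref{sub3} treats mixing times.

\subsection{Delays}\label{sub1}

\begin{theorem}[Toric grids]\label{thm:torus}
Let $G=\Z_L^d$, with $d\ge1$ and $L\ge4$ even, so that $N=L^d$.
\begin{itemize}
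\item[{\rm a)}] For every $\rho\in[\frac12,1)$ there are fixed rates such that, at every node $i$,
\[
\E W_i\le15\Big(\frac{2N}{1-\rho}\Big)^{2d}.
\]
\item[{\rm b)}] There are constants $c>0$ and $\rho_0<1$, depending only on $G$, such that for $\rho>\rho_0$ all fixed rates that stabilize the network give $\E W_i\ge c\,(1-\rho)^{-2d}$ at every node $i$.
\end{itemize}
\end{theorem}

The rates in part a) are explicit: $p_i=1$ and $\nu_i=\s^{w_i}$, where $\s=2N/(1-\rho)$ and $w_i\in\{1,\dots,2d\}$. For $d=2$, apart from $O(L)$ exceptional nodes, the rows alternate between the rates $\s^3$ and $\s$. Table~\ref{tab} shows an example.

\begin{table}[ht]
\[
\begin{array}{cccccccc}
4&2&4&2&4&2&3&1\\
1&1&1&1&1&1&2&1\\
3&3&3&3&2&2&4&3\\
1&1&1&1&2&1&1&1\\
3&3&2&2&4&3&3&3\\
1&1&2&1&1&1&1&1\\
1&3&3&4&2&4&2&4\\
1&1&1&1&1&1&1&1
\end{array}
\]
\caption{The exponents $w_i$ for the $8\times8$ toric grid.}\label{tab}
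\end{table}

\begin{theorem}[Bipartite networks]\label{thm:bip}
For every $G$ and every $\rho\in[\frac12,1)$ there are fixed rates such that, at every node $i$,
\[
\E W_i\le15\Big(\frac{2N}{1-\rho}\Big)^{3\Delta\log_2N}.
\]
The logarithm cannot be removed. On the complete binary tree of depth $h$, all stabilizing fixed rates give $\E W_i\ge c_h(1-\rho)^{-(h-1)/2}$ for $\rho$ close enough to $1$, with $c_h>0$.
\end{theorem}

The same exponent can be achieved in every direction of the capacity region.

\begin{theorem}[Arbitrary loads]\label{thm:loads}
Let $\lambda^*\in(0,1)^V$ satisfy $\lambda^*_u+\lambda^*_v\le1$ for every edge $uv$, and let $\lambda=\rho\lambda^*$. There is a constant $C=C(G,\lambda^*)$ such that for every $\rho\in[\frac12,1)$, some fixed rates give
$\E W_i\le C(1-\rho)^{-3\Delta\log_2N}$ at every node $i$.
\end{theorem}

It may seem that unequal rates cannot help on a symmetric grid, since the throughput vector $\theta$ determines the factors $\s_i$ uniquely~\cite{vdVJvLB11}. But stability only requires $\theta_i>\rho/2$. The throughputs under our rates all lie within $(1-\rho)/4$ of $1/2$, and this small window already accommodates very different transition times.

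\subsection{Communication height}\label{sub2}

For $w\in\R^V$ put $w(I)=\sum_{i\in I}w_i$, and define the {\em cost} of $I\in\Omega$ by
\[
c_w(I)=w(\ev)-w(I).
\]
If $\s_i=\s^{w_i}$, then $\pi(I)$ is proportional to $\s^{-c_w(I)}$. We call $w$ {\em admissible} if $c_w(\ov)=0$ and $c_w(I)\ge1$ for all $I\notin\{\ev,\ov\}$.

A {\em step} joins two states $J$ and $J\setminus\{z\}$, in either direction. Its {\em height} is $c_w(J)$, the cost of the larger state, because the stationary rate of the step is $\pi(J)p_z$. The height of a path is the largest height of its steps. Let $\G(w)$ be the least height of a path from $\ov$ to $\ev$, and define the {\em optimal communication height}
\[
\G^*=\G^*(G)=\min\{\G(w): w\text{ admissible}\}.
\]
Admissible vectors exist, as we will see shortly. The minimum is attained, since for each of the finitely many self-avoiding paths it is the value of a linear program that is bounded below.

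The case $w\equiv1$ is the one studied in~\cite{ZBvLN13}. There the smaller state of each step is counted too, which adds one to the height.

\begin{theorem}[Optimal delay exponent]\label{thm:exp}
For every $G$ there are constants $c,C>0$ and $\rho_0<1$ with the following properties.
\begin{itemize}
\item[{\rm a)}] For every $\rho\in[\frac12,1)$, some fixed rates give $\E W_i\le C(1-\rho)^{-\G^*-1}$ at every node.
\item[{\rm b)}] For $\rho>\rho_0$, all stabilizing fixed rates give $\E W_i\ge c\,(1-\rho)^{-\G^*-1}$ at every node.
\end{itemize}
\end{theorem}

Heuristically, stability requires $\s$ to be at least of order $1/(1-\rho)$. Each dominant state then persists for a time of order $\s^{\G(w)}$. A queue whose server alternates on this time scale, with spare capacity of order $1-\rho$, has a mean length of order $\s^{\G(w)}/(1-\rho)$.

We obtain good weights from the following structure. A {\em sweep} of $G$ consists of a spanning tree $T$ and an ordering $z_1\prec\dots\prec z_N$ of the nodes in which every even node comes after all its neighbors in $G$. An edge $vu$ with $v\prec u$ {\em passes over} $z$ if $v\prec z\prec u$. The {\em width} of the sweep is the largest number of edges of $T$ that pass over a single node.

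Given a sweep of width $\kappa$, let $w_i=\deg_T(i)$. For an independent set $I$, the sum $w(I)$ counts the covered tree edges, so
\begin{equation}\label{eq:cost}
c_w(I)=\text{the number of edges of $T$ uncovered by $I$}.
\end{equation}
Thus $w$ is admissible. Start from $\ov$ and flip $z_1,z_2,\dots$ in turn, deactivating odd nodes and activating even ones. This is a path in $\Omega$ that ends in $\ev$. In the larger state of the step that flips $z$, the uncovered tree edges are exactly those that pass over $z$. Hence
\begin{equation}\label{eq:width}
\G^*\le\G(w)\le\kappa .
\end{equation}
The interface may cut many edges of $G$ along this path, but those outside $T$ cost nothing.

\begin{theorem}[Communication height]\label{thm:ch}\mbox{}
\begin{itemize}
\item[{\rm a)}] The toric grid $\Z_L^d$ has a sweep of width $2d-1$, and $\G^*(\Z_L^d)=2d-1$.
\item[{\rm b)}] Every connected bipartite graph with $N\ge2$ nodes has a sweep of width at most $3\Delta\log_2N-1$.
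\item[{\rm c)}] The complete binary tree of depth $h$ has $\G^*\ge(h-3)/2$.
\end{itemize}
\end{theorem}

\subsection{Mixing times}\label{sub3}

With equal fugacities, hard-core dynamics at high density is exponentially slow on even tori~\cite{BGRT13} and on bipartite expanders~\cite{GT06}. Its metastable behavior has been described in detail in~\cite{NZB16,dHNT18}. One way to remove such a bottleneck is to suppress one of the two phases. For the planar Ising model with plus boundary conditions, Ganguly and Gheissari~\cite{GG26} recently proved that this leads to polynomial mixing. In a network that option is not available, because by Proposition~\ref{prop:stable} both phases must survive. The next theorem removes the bottleneck and keeps both.

\begin{theorem}[Upper bound on mixing time]\label{thm:mix}
Consider a sweep of width $\kappa$ with tree $T$. Let $\s\ge4N$, $p_i=1$ and $\nu_i=\s^{\deg_T(i)}$. Then
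\[
\pi(\ev)=\pi(\ov)\ge\tfrac12(1-N/\s)\qquad\text{and}\qquad \trel\le\tfrac43N\s^\kappa .
\]
From any initial state, $X(t)$ is within total variation distance $\varepsilon$ of $\pi$ for $t\ge\frac43N\s^\kappa\log(\s^N/\varepsilon)$.
\end{theorem}

The proof uses canonical paths~\cite{JS89} along a vertex ordering, as in the cutwidth bound of Berger {\em et al.}~\cite{BKMP05}. Back-off rates that are exponential in the number of neighbors were used to equalize throughputs in linear networks in~\cite{vdVvLDJ12}. The new point is to take the degrees in a spanning tree that is compatible with the ordering. The cutwidth of $G$ is then replaced by the much smaller width of the sweep.

\begin{proof}
Write $c=c_w$ for the cost~\eqref{eq:cost}. By~\eqref{eq:det},
\[
\sum_{I\notin\{\ev,\ov\}}\s^{-c(I)}\le(1+1/\s)^{N-1}-1\le2N/\s .
\]
This gives the first claim, and also $\min_I\pi(I)\ge\s^{-N}$.

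For $I\in\Omega$, let $I_k$ agree with $\ev$ on $\{z_1,\dots,z_k\}$ and with $I$ elsewhere. The set $I_k$ is independent, because the neighbors of an even node in $\{z_1,\dots,z_k\}$ also lie in that set. Since $I_0=I$ and $I_N=\ev$,
\begin{equation}\label{eq:cs}
\Var_\pi f\le\sum_I\pi(I)\big(f(I)-f(\ev)\big)^2\le N\sum_{k=1}^N\sum_I\pi(I)\big(f(I_k)-f(I_{k-1})\big)^2 .
\end{equation}
Fix $z=z_k$ and $J\ni z$. Let $\mathcal I$ be the collection of those $I$ for which $\{I_{k-1},I_k\}=\{J,J\setminus\{z\}\}$, and let $T^+$ be the set of tree edges with both ends after $z$.

Every $I\in\mathcal I$ agrees with $J$ after $z$, so the two leave the same edges of $T^+$ uncovered. Moreover, $J$ contains $z$ and agrees with $\ev$ before $z$. Any other tree edge uncovered by $J$ therefore passes over $z$. Writing $F(I)$ for the set of edges of $T\setminus T^+$ uncovered by $I$, we get
\[
c(J)-c(I)\le\kappa-|F(I)| .
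\]
All members of $\mathcal I$ agree with $\ov$ at $z$, so by~\eqref{eq:det} the map $I\mapsto F(I)$ is injective on $\mathcal I$. Consequently
\[
\sum_{I\in\mathcal I}\frac{\pi(I)}{\pi(J)}\le\s^\kappa(1+1/\s)^{N-1}\le\tfrac43\s^\kappa ,
\]
and~\eqref{eq:cs} yields $\Var_\pi f\le\frac43N\s^\kappa\cD(f)$. The last claim follows from the standard bound $t_{\rm mix}(\varepsilon)\le\trel\log(1/(\varepsilon\min_I\pi(I)))$ for reversible processes~\cite[Theorem~20.6]{LP17}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp} (optimal delay exponent)}\label{sec:delay}

We first bound the delay from above by the relaxation time, and from below by the time needed to travel between the dominant states and back. We then express both times in terms of the communication height.

\subsection{Upper bound}

The first proposition is a version of Kingman's second-moment bound, corrected for the modulation by $X$.

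\begin{proposition}\label{prop:upper}
For any fixed rates and any arrival rates with $\delta_i:=\theta_i-\lambda_i>0$,
\[
\E W_i\le\frac{3+2\trel}{2\lambda_i\delta_i}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the generator of $X$, and let $g$ solve $-\mathcal Lg(x)=x_i-\theta_i$ with $\pi(g)=0$. Since $\Var_\pi X_i\le\frac14$, the spectral theorem gives
\[
\|g\|_{L^2(\pi)}\le\trel/2,\qquad \cD(g)\le\trel/4 .
\]
Consider $Y=Q_i+X_i-g(X)$. We split each jump of $Y$ into two parts. The {\em regular} part is the change in $-g(X)$, plus $1$ for an arrival at $i$, minus $1$ for a completed transmission at $i$. The second part is an additional $+1$ whenever node $i$ starts a dummy transmission.

In every state, the drift of the regular part equals $\lambda_i-x_i-\mathcal Lg(x)=-\delta_i$. The stationary rate $v$ at which its squared jumps accumulate satisfies
\[
v\le\lambda_i+2\theta_i+4\cD(g).
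\]

Let $r(x)$ be the stationary rate of dummy starts at $i$ that result in the activity state $x$. Transmissions start at rate $\theta_i$ and real ones at rate $\lambda_i$, so $\sum_xr(x)=\delta_i$. By detailed balance, all starts at $i$ that result in a state $x\ni i$ have total rate $\pi(x)p_i+\pi(x)(1-p_i)$. Hence $r(x)\le\pi(x)$. The additional jump at such a dummy start takes $Y$ from $-g(x)$ to $1-g(x)$.

As $Q_i$ has geometric tails, the stationary drift of $Y^2$ vanishes:
\[
2\delta_i\,\E Y=v+\sum_xr(x)\big(1-2g(x)\big)\le v+\delta_i+2\sqrt{\delta_i}\,\|g\|_{L^2(\pi)}\le3+2\trel .
\]
Here we used the Cauchy--Schwarz inequality and $\lambda_i+\delta_i=\theta_i\le1$. Since $\E Y=\E(Q_i+X_i)$, the result follows from~\eqref{eq:little}.
\end{proof}

The next lemma shows that one low path between the dominant states controls the whole landscape. It relies on the well-known lattice structure of the independent sets of a bipartite graph, which is also used in~\cite{dHNT18}.

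\begin{lemma}\label{lem:lattice}
Let $w,b\in\R^V$, with $c_w\ge0$ on $\Omega$. Let $\s\ge1$, $p_i=1$ and $\nu_i=e^{b_i}\s^{w_i}$. Then $\trel\le C\s^{\G(w)}$, where $C$ depends only on $G$ and $b$.
\end{lemma}

\begin{proof}
For $I,S\in\Omega$ define the independent sets
\[
I\vee S=\big((I\cup S)\cap\ev\big)\cup(I\cap S\cap\ov),\qquad
I\wedge S=(I\cap S\cap\ev)\cup\big((I\cup S)\cap\ov\big).
\]
Their costs add up to $c_w(I)+c_w(S)$, so $c_w(I\vee S)\le c_w(I)+c_w(S)$.

Take a path $S_0=\ov,\dots,S_m=\ev$ of height $\G(w)$, with $m\le|\Omega|$. The sequence $I\vee S_k$ leads from $I$ to $\ev$. Consecutive terms are either equal or joined by a step. The larger state of such a step is $J=I\vee S$, where $S$ is the larger state of the corresponding step of the original path. Hence $\pi(I)\le e^{\|b\|_1}\s^{\G(w)}\pi(J)$. As in~\eqref{eq:cs}, it follows that $\Var_\pi f\le|\Omega|\,m^2e^{\|b\|_1}\s^{\G(w)}\cD(f)$.
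\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}{\rm a)}]
Choose an admissible $w$ with $\G(w)=\G^*$. Put $\s=2^N/(1-\rho)$, $p_i=1$ and $\nu_i=\s^{w_i}$. Then
\[
\pi(\ev)=\pi(\ov)\ge\frac1{2+2^N/\s}\ge\frac12-\frac{1-\rho}4,
\]
so $\delta_i\ge(1-\rho)/4$ at every node. Now apply Lemma~\ref{lem:lattice} and Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Lower bound}

As in~\cite{ZBvLN13}, we divide time into renewal cycles. A {\em cycle} starts in $\ev$ and ends at the first return to $\ev$ after a visit to $\ov$. Let $\tau$ be its mean duration, and recall that $\eta=N(1-\rho)$.

\begin{proposition}\label{prop:lower}
Suppose that all queues are stable, $\eta\le1/400$ and $\tau\ge2\cdot10^4$. Then $\E W_i\ge10^{-5}\,\tau/\eta$ at every node $i$.
\end{proposition}

\begin{proof}
The value of $\tau$ is unchanged if we interchange $\ev$ and $\ov$, so we may assume that $i$ is odd. Write $\lambda=\rho/2\ge\frac14$.

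By Loynes' construction, the stationary value $Q_i(0)$ is the supremum over $t\ge0$ of the number of arrivals minus the number of transmission starts in $(-t,0]$. Time reversal preserves the law of $X$ and turns activations into deactivations. Given $X$, the back-to-back transmissions form a Poisson process of rate $(1-p_i)X_i(t)$. So the starts seen backward in time are distributed as the completions seen forward in time.

Therefore, start the process in $\ev$, and let $A(t)$ and $B(t)$ count the arrivals and the completed transmissions at $i$, including dummy ones. If $T_m$ denotes the end of the $m$-th cycle, then
\begin{equation}\label{eq:loynes}
\E Q_i\ge\pi(\ev)\,\E\big(A(T_m)-B(T_m)\big)^+ .
\end{equation}

Let $U_k$, $V_k$ and $R_k$ be the times spent during the $k$-th cycle in $\ev$, in $\ov$ and elsewhere. The renewal-reward theorem and Proposition~\ref{prop:stable} give
\[
\E U_k=\pi(\ev)\tau\ge\tau/3,\qquad \E V_k=\pi(\ov)\tau,\qquad \E R_k\le\eta\tau .
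\]
Each of $U_k$ and $V_k$ is a geometric sum of i.i.d.\ exponential holding times, and hence is exponential. By the strong Markov property, the variables $U_1,V_1,U_2,V_2,\dots$ are independent.

The martingale $M(t)=A(t)-B(t)-\lambda t+\int_0^tX_i(s)\,{\rm d}s$ has predictable quadratic variation at most $2t$. Hence $\E|M(T_m)|\le\sqrt{2m\tau}\le\tau\sqrt m/100$. Node $i$ is inactive in $\ev$, so
\[
A(T_m)-B(T_m)\ge\sum_{k=1}^m\xi_k-\sum_{k=1}^mR_k-|M(T_m)|,\qquad \xi_k=\lambda U_k-(1-\lambda)V_k .
\]
Proposition~\ref{prop:stable} implies that $\E\xi_k\ge-3\eta\tau$.

A sum of $m$ independent standard exponential variables has mean absolute deviation $2m^{m+1}e^{-m}/m!\ge2\sqrt m/e$. Conditioning on the $U_k$ and using Jensen's inequality, we obtain
\[
\E\Big(\sum_{k=1}^m(\xi_k-\E\xi_k)\Big)^+
=\frac12\,\E\Big|\sum_{k=1}^m(\xi_k-\E\xi_k)\Big|
\ge\frac\lambda2\,\E\Big|\sum_{k=1}^m(U_k-\E U_k)\Big|\ge\frac{\tau\sqrt m}{33}.
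\]
Combining these estimates gives
\[
\E\big(A(T_m)-B(T_m)\big)^+\ge\tau\Big(\frac{\sqrt m}{50}-4\eta m\Big).
\]
For $m=\lfloor(400\eta)^{-2}\rfloor$, the right-hand side is at least $\tau\sqrt m/100\ge\tau/(60000\,\eta)$. The claim follows from~\eqref{eq:loynes}, $\pi(\ev)\ge\frac13$ and $\E W_i\ge2\,\E Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}{\rm b)}]
Take any stabilizing fixed rates, with $\eta\le1/400$, and put $s=1/(3\eta)$. Fix an odd node $v_0$ and define $w$ by
\[
s^{w_{v_0}}=\s_{v_0}\,\pi(\ev)/\pi(\ov),\qquad s^{w_i}=\s_i\quad(i\ne v_0).
\]
Then $s^{-c_w(I)}$ equals $\pi(I)/\pi(\ov)$ if $v_0\in I$, and $\pi(I)/\pi(\ev)$ otherwise. In particular $c_w(\ov)=0$, and
\[
\pi(I)\le s^{-c_w(I)}\le3\pi(I).
\]
By Proposition~\ref{prop:stable}, the right-hand side is at most $1/s$ for $I\notin\{\ev,\ov\}$. So $w$ is admissible.

Let $\mathcal S$ be the set of states reachable from $\ev$ by steps of height less than $\G^*$. By the definition of $\G^*$, we have $\ov\notin\mathcal S$. A step that leaves $\mathcal S$ has height at least $\G^*$, so its stationary rate is $\pi(J)p_z\le s^{-\G^*}$. There are at most $N2^N$ such steps, and every cycle uses at least one. Hence
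\[
\tau\ge\frac{(3\eta)^{-\G^*}}{N2^N}.
\]
Finally, $\G^*\ge1$. Indeed, in a step of height less than $1$ the larger state is $\ev$ or $\ov$, and such steps connect these two states only when $N=2$. Thus $\tau\ge2\cdot10^4$ once $\rho$ exceeds some $\rho_0(G)<1$, and Proposition~\ref{prop:lower} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:ch} (communication height)}\label{sec:ch}

We treat toric grids in Subsection~\ref{ss:torus}, general graphs in Subsection~\ref{ss:general} and binary trees in Subsection~\ref{ss:tree}. Note that in a sweep every edge begins at an odd node and ends at an even one.

\subsection{Toric grids}\label{ss:torus}

\paragraph{Lower bound.}
Let $w$ be admissible. For an odd node $v$ we have $w_v=c_w(\ov\setminus\{v\})\ge1$. On any path from $\ov$ to $\ev$, let $u$ be the first even node to be activated. Before that moment, consider the last step that deactivates a neighbor of $u$. Its larger state is a subset of $\ov$ that misses the other $2d-1$ neighbors of $u$, so its cost is at least $2d-1$. Hence $\G^*\ge2d-1$.

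By~\eqref{eq:width}, it remains to construct a sweep of width at most $2d-1$. We use induction on $d$.

\paragraph{The case $d=1$.}
Let $m=L/2$, and label the cycle $v_0,u_1,v_1,u_2,\dots,v_{m-1},u_m$, with the $u_j$ even. Let $T$ omit the edge $u_mv_0$, and use the ordering
\[
v_0,\ v_1,u_1,\ v_2,u_2,\ \dots,\ v_{m-1},u_{m-1},\ u_m .
\]
Only the edge $v_{j-1}u_j$ passes over $v_j$, and only $v_ju_{j+1}$ passes over $u_j$, for $1\le j<m$. The width is $1$.

\paragraph{The tree.}
Suppose that $H=\Z_L^{d-1}$ has a sweep of width at most $\kappa$. We construct a sweep of $H\times\Z_L$ of width at most $\kappa+2$.

Number the layers $H\times\{r\}$ by $r=0,\dots,L-1$, and call those with $r$ even {\em main layers}. In each main layer place a translate, by an even vector, of the sweep of $H$. The last node of a sweep is even, and such translations act transitively on the even nodes. We can therefore arrange that, for $r=0,2,\dots,L-4$, the first even node of layer $r+2$ has the same $H$-coordinate as the last node of layer $r$.

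Every node outside the main layers has two neighbors in main layers, and we make it a {\em child} of one of them. An odd node chooses the neighbor in the layer with the smaller number, and an even node the neighbor in the layer with the larger number. As a result:
\begin{itemize}
\item in layer $0$, each even node has two children and odd nodes have none;
\item in layer $L-2$, each odd node has two children and even nodes have none;
\item in every other main layer, each node has one child.
\end{itemize}
If $(u,r)$ is the last node of a main layer $r\le L-4$, we join its child $(u,r+1)$ to $(u,r+2)$ and call this edge a {\em link}. The trees of the main layers, the edges to the children and the links together form a spanning tree $T$.

\paragraph{The ordering.}
List the main layers $0,2,\dots,L-2$ one after the other, each in its own order. Split the list of each layer into {\em blocks}. An odd node immediately followed by an even node forms a block, called a {\em pair}, and every other node is a block by itself. Insert the children of the even node of a block immediately before that block. Insert the children of its odd node immediately after it.

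We check that every even node comes after its neighbors. For an even node of a main layer, a neighbor outside the layer is either its own child or a child of a node in an earlier layer. An even child comes after its parent, which lies in the later of the two adjacent main layers. Its other neighbors are a node of the earlier layer and children of nodes of that layer. So we have a sweep.

\paragraph{The width.}
We count the three types of edges of $T$ separately.

{\em Edges within main layers.} At most $\kappa$ of these pass over a node of a main layer. A child sits in a gap between blocks, or at an end of the list of its layer, where no such edge passes. At a gap between blocks, either the next node of the layer is odd or the previous one is even. Every edge that spans the gap passes over that node. So at most $\kappa$ of these edges pass over a child as well.

{\em Edges to children.} Each such edge stays within one block and its inserted children, of which there are at most two. So at most two such edges pass over any node. By the list above, two of them pass over the same node only if it is the odd node of a pair in layer $0$, or the even node of a pair in layer $L-2$.

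{\em Links.} The last odd node of a layer is followed by all its neighbors in that layer, and there are at least two. So the last node of the layer is a block by itself, and it is not the first even node. The link from layer $r$ to layer $r+2$ can pass only over
\begin{itemize}
\item the last node of layer $r$ and its children, and
\item those nodes in the list of layer $r+2$, children included, that precede the first even node of that layer.
\end{itemize}
Hence at most one link passes over any node, and no link passes over either kind of node that lies under two edges to children.

In total, at most $\kappa+2$ edges of $T$ pass over any node. This proves part a). \qed

\subsection{General bipartite graphs}\label{ss:general}

We build the ordering and the tree together, by a depth-first procedure ${\rm Sweep}(K,u)$. Here $K$ is a connected component of the subgraph induced by the nodes not yet listed, and $u\in K$ is a {\em marked} even node.
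\begin{enumerate}
\item If $K=\{u\}$, list $u$ and stop.
\item Otherwise, choose a neighbor $v\in K$ of $u$ and list it. Let $K_1,\dots,K_j$ be the components of $K\setminus\{v\}$, in order of nondecreasing size.
\item In each $K_l$, mark a neighbor $u_l$ of $v$, taking $u_l=u$ in the component that contains $u$. Add the edges $vu_1,\dots,vu_j$ to $T$.
\item Run ${\rm Sweep}(K_l,u_l)$ for $l=1,\dots,j$.
\end{enumerate}
Start with $K=V$ and any even node $u$. An even node is listed only when all its neighbors have been listed. By induction on $|K|$, the edges added during ${\rm Sweep}(K,u)$ form a spanning tree of $K$. So the output is a sweep.

Consider the moment at which a node $z$ is listed. An edge that passes over $z$ has already been added to $T$, and its even end is not yet listed. That end is the marked node either of the current component or of a component that is waiting in step 4 of an unfinished call.

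The marked node of the current component accounts for at most $\Delta$ edges. An unfinished call ${\rm Sweep}(K,u)$ has at most $\Delta-1$ waiting components. Each of them accounts for one edge, except that the component containing $u$ may account for up to $\Delta$. So this call contributes at most $2\Delta-2$ edges.

If a call has a waiting component, then the component that it is processing has size at most $|K|/2$. At most $\log_2N$ of the nested unfinished calls therefore contribute. The width is at most
\[
(2\Delta-2)\log_2N+\Delta\le3\Delta\log_2N-1,
\]
which proves part b). \qed

\subsection{Binary trees}\label{ss:tree}

Let $G$ be the complete binary tree with $2^h$ leaves, and let $w$ be admissible. Since $G$ is a tree and $w(\ev)=w(\ov)$, there are numbers $y_e$ with $w_i=\sum_{e\ni i}y_e$. Then $c_w(I)$ is the sum of $y_e$ over the uncovered edges. Each edge is the only uncovered edge of some independent set, so $y_e\ge1$. Thus $c_w(I)$ is at least the number $k(I)$ of uncovered edges.

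Call a node {\em flipped} in $I$ if its state differs from its state in $\ov$. An edge is uncovered exactly when one of its ends is flipped and the other is not. The number $a(I)$ of flipped leaves is therefore, modulo $2^h$, a sum of $k(I)$ terms of the form $\pm2^j$. Adding such a term complements a block of consecutive binary digits. It thus changes the number of unequal adjacent pairs among the $h$ digits by at most $2$.

Along a path from $\ov$ to $\ev$, the number $a(I)$ moves from $0$ to $2^h$ in unit steps. Consider the first state in which its $h$ digits alternate. This state has $2k(I)\ge h-1$. It is reached by flipping a leaf, which changes $k$ by one. That step has height at least $(h-3)/2$, proving part c). \qed

\section{Proof of Theorems~\ref{thm:torus}--\ref{thm:loads} (delays)}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:torus} and~\ref{thm:bip}]
Given a sweep of width $\kappa$, use the rates of Theorem~\ref{thm:mix} with $\s=2N/(1-\rho)\ge4N$. Every node belongs to $\ev$ or $\ov$, so
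\[
\delta_i\ge\tfrac12(1-N/\s)-\tfrac12\rho=\tfrac14(1-\rho).
\]
Since $\lambda_i\ge\frac14$ and $N\ge3$, Proposition~\ref{prop:upper} gives
\[
\E W_i\le\frac{8}{1-\rho}\Big(3+\frac83N\s^\kappa\Big)\le15\,\s^{\kappa+1}.
\]
The upper bounds now follow from Theorem~\ref{thm:ch}a) and b). The lower bounds follow from Theorem~\ref{thm:exp}b), together with Theorem~\ref{thm:ch}a) and c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loads}]
Put $q_i=\lambda_i^*$ for even $i$, and $q_i=1-\lambda_i^*$ for odd $i$. For an edge $uv$ with $u$ even we have $q_u\le q_v$. Call the edge {\em tight} if equality holds.

Consider the components of the graph formed by the tight edges, including isolated nodes. The value of $q$ is constant on each of them, and we list them by nonincreasing $q$. An edge between two components then leads from an odd node in the earlier one to an even node in the later one.

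Take a sweep of each nontrivial component as in Theorem~\ref{thm:ch}b), and concatenate the orderings. Every even node again comes after all its neighbors. Let $F$ be the union of the trees, and put $w_i=\deg_F(i)$. As in~\eqref{eq:cost} and~\eqref{eq:width}, the cost $c_w(I)$ counts the uncovered edges of $F$, and
\[
\G(w)\le3\Delta\log_2N-1 .
\]
The set $\Omega_0=\{I:c_w(I)=0\}$ consists of the independent sets that cover all tight edges.

Since $G$ is bipartite, the convex hull of $\Omega$ is the polytope defined by $x_i\ge0$ and by $x_u+x_v\le1$ for $uv\in E$. The convex hull of $\Omega_0$ is its face on which the tight edges give equalities. The vector $\lambda^*$ satisfies all other constraints strictly, so it lies in the relative interior of this face. Every point in the relative interior of the convex hull of a finite set is the mean of an exponential-family distribution on that set~\cite[Section~3.5]{WJ08}. Hence there is $b\in\R^V$ such that the distribution on $\Omega_0$ proportional to $e^{b(I)}$ has marginals $\lambda^*$.

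Choose $p_i=1$ and $\nu_i=e^{b_i}\s^{w_i}$. Then $\theta_i=\lambda_i^*+O(1/\s)$. With $\s=C'/(1-\rho)$ and $C'$ large enough, we get $\delta_i\ge(1-\rho)\lambda_i^*/2$ for all $i$. Lemma~\ref{lem:lattice} and Proposition~\ref{prop:upper} complete the proof.
\end{proof}

\begin{remark}
Large back-off rates are not essential. The choice $\nu_i=1$, $p_i=\s^{-\deg_T(i)}$ has the same stationary distribution as in Theorem~\ref{thm:mix}, and it reduces the Dirichlet form by a factor of at most $\s^\Delta$. On the toric grid it gives $\E W_i\le15(2N/(1-\rho))^{4d}$, whose exponent is still independent of $L$.
\end{remark}

\section{Concluding remarks}\label{concl}

On a toric grid, the best heavy-traffic delay exponent of fixed-rate CSMA equals the degree of a node and does not depend on the size of the network. For a general bipartite network with uniform load, it equals $\G^*+1$. The rates in Theorems~\ref{thm:torus} and~\ref{thm:bip} must be computed once from the topology and the load. After that, the protocol needs no common clock, no messages and no queue information.

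Three questions remain open. First, our bound on the grid grows polynomially in $L$, and we have not optimized the power. We do not know whether fixed rates can give a delay bounded in $L$ at every fixed load. Second, the proofs use the lattice structure of bipartite graphs, and the optimal exponent for the triangular grid, for instance, is unknown. Third, as in~\cite{ZBvLN13}, nodes with empty queues send dummy packets, and our arguments do not cover networks in which such nodes stay silent.

\end{document}
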